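\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem*{cor*}{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{ex*}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Minimal primes of skew power series rings over a prime ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
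\maketitle

\begin{abstract}
\noindent Let $R$ be a prime ring of Goldie rank $m$, complete with respect to a filtration whose graded ring is Noetherian, and let $(\sigma,\delta)$ be a compatible skew derivation. Jones and Woods conjectured that $S=R[[x;\sigma,\delta]]$ is prime. We disprove this and find the sharp statement that replaces it. Without assuming that $\sigma$ and $\delta$ commute, we show that $S$ is always semiprime, and that in residue characteristic $p$ its number of minimal primes is at most the largest power of $p$ dividing $m$. Every value up to this bound occurs. The ring $S$ is prime when $R$ is a domain, and in residue characteristic zero. When $R$ has characteristic $p$ and $\sigma\delta=\delta\sigma$, Jones and Woods proved that $R[[x^{p^N};\sigma^{p^N},\delta^{p^N}]]$ is prime for some $N$. We show that $N=1$ always suffices and that $N=0$ does not.
\end{abstract}

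\tableofcontents

\section*{Introduction}

\subsection*{Background}

Let $R$ be a Noetherian ring which is complete for a separated filtration $w:R\to\Z\cup\{\infty\}$, with level sets $F_nR$. A skew derivation $(\sigma,\delta)$ of $R$ is \emph{compatible} with $w$ if $w(\sigma(r)-r)>w(r)$ and $w(\delta(r))>w(r)$ for all $r\neq0$. The rule $xr=\sigma(r)x+\delta(r)$ then defines a multiplication on
\[
S=R^b[[x;\sigma,\delta]]=\Big\{\sum_{n\geq0}r_nx^n \;:\; r_n\in R,\ w(r_n)+\tfrac12n\to\infty\Big\}.
\]
If $w$ is positive, meaning that $R=F_0R$, this is the full skew power series ring $R[[x;\sigma,\delta]]$.

A skew polynomial ring over a prime ring is prime, as one sees from leading coefficients. Power series have no leading coefficients, and for $\delta\neq0$ their lowest coefficients do not multiply well. The following conjecture, which is related to a question of Letzter \cite[3.19]{Let}, was made in \cite{JW1}.

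\begin{conj*}[Jones--Woods]
Let $w$ be positive. If $P$ is a $(\sigma,\delta)$-invariant prime ideal of $R$, then $PS$ is prime. Equivalently, $S$ is prime whenever $R$ is.
\end{conj*}

Fix a prime number $p$. The main theorem of \cite{JW1} concerns a prime $\Z_p$-algebra $R$ satisfying
\begin{equation}\tag{$*$}\label{JWhyp}
\parbox{.82\textwidth}{$\gr_wR$ is commutative and Noetherian, it has a non-nilpotent element of non-zero degree, and $w(p^i)=iw(p)\geq i$ for all $i\geq1$,}
\end{equation}
together with a compatible skew derivation such that $\sigma\delta=\delta\sigma$. It states that a subring over which $S$ is free of rank $p^N$ is prime, for some unspecified $N$, in two cases. In characteristic $p$ the subring is $R^b[[x^{p^N};\sigma^{p^N},\delta^{p^N}]]$. When $\delta=\sigma-\id$ it is the analogous ring in the variable $(x+1)^{p^N}-1$. The conjecture predicts that $N=0$.

Jones and Woods have since studied matrix rings over discrete valuation rings \cite{JW2}, and have proved cases of the conjecture in which $R$ has characteristic $p$, $\gr R$ is finite over its centre, and $\delta$ is inner and commutes with $\sigma$. In \cite[Theorem E]{JW3} no positive power of $\sigma$ is inner on a suitable completion of the Goldie quotient ring of $R$. In \cite[Theorem C]{JW4} the filtration is positive and $\delta(r)=tr-\sigma(r)t$ for a $\sigma$-invariant unit $t$. These results leave even the semiprimeness of $S$ open for a general $\delta$.

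\subsection*{Results}

Write $m_p$ for the largest power of $p$ dividing $m$. Our main result applies to $S$ itself. It assumes no relation between $\sigma$ and $\delta$, and no commutativity of $\gr R$.

\begin{letterthm}\label{A}
Let $R$ be a prime ring of Goldie rank $m$, complete for a filtration $w$ such that $\gr_wR$ is Noetherian. Let $(\sigma,\delta)$ be any compatible skew derivation, and let $S=R^b[[x;\sigma,\delta]]$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $S$ is semiprime and has at most $m$ minimal primes. In particular, $S$ is prime if $R$ is a domain.
\item If $w(p)>0$, then $S$ has at most $m_p$ minimal primes. In particular, $S$ is prime if $p\nmid m$.
\item If $\mathbb{Q}\subseteq F_0R$, then $S$ is prime.
\end{enumerate}
\end{letterthm}

When $\sigma$ and $\delta$ commute we obtain the best possible $N$ in both parts of \cite[Theorem A]{JW1}. For positive filtrations this needs no hypothesis on $\gr R$.

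\begin{letterthm}\label{B}
Let $R$ be a prime Noetherian ring of Goldie rank $m$, complete for a filtration $w$ with $w(p)>0$. Assume that $w$ is positive or that $\gr_wR$ is Noetherian. Let $(\sigma,\delta)$ be compatible, with $\sigma\delta=\delta\sigma$. Then $S=R^b[[x;\sigma,\delta]]$ is semiprime, and its number of minimal primes is a power of $p$ dividing $m$. Moreover:
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $R$ has characteristic $p$, then $R^b[[x^p;\sigma^p,\delta^p]]$ is prime, and $S$ has either $1$ or $p$ minimal primes.
\item If $\delta=\sigma-\id$, then $S$ is prime.
\end{enumerate}
\end{letterthm}

The last theorem disproves the conjecture, even under all the hypotheses of \cite{JW1}. It shows that Theorems \ref{A}(b) and \ref{B}(a) are sharp for every $p$ and every $m$.

\begin{letterthm}\label{C}
Let $m\geq1$ and $1\leq n\leq m_p$. In characteristic $p$, and also in characteristic $0$, there is a prime Noetherian local $\Z_p$-algebra $R$ of Goldie rank $m$, with a complete positive filtration satisfying \eqref{JWhyp} and a compatible skew derivation $(\sigma,\delta)$, such that $R[[x;\sigma,\delta]]$ has exactly $n$ minimal primes. When $n=p$ we may also arrange that $\sigma\delta=\delta\sigma$.
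\end{letterthm}

\begin{ex*}
The smallest case is $R=\F_2[[z]]+zM_2(\F_2[[z]])$, with the commuting maps
\[
\sigma\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}d&c\\b&a\end{pmatrix},\qquad
\delta\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}c&0\\0&b\end{pmatrix},
\]
and the filtration constructed in \S\ref{sec:examples}. In $M_2(\F_2[[z]])[[x;\sigma,\delta]]$ the element
$y=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)x+\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$
is central and satisfies $y^2+y=x^2$. Hence $e=y+x^2+x^4+x^8+\cdots$ is a central idempotent. So $ze$ and $z(1-e)$ are non-zero central elements of $R[[x;\sigma,\delta]]$ whose product is zero.
\end{ex*}

\textit{Remarks.}
\begin{enumerate}[label=(\roman*),noitemsep]
\item Inverting $z$ in the example shows that the ``prime'' form of the conjecture in \cite[\S1.4]{JW4}, about simple artinian base rings, also fails.
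\item In characteristic $p$, Theorem \ref{B}(b) is a case of \cite[Theorem C]{JW4} whenever the filtration satisfies the hypotheses made there.
\item We regard $R^b[[x^p;\sigma^p,\delta^p]]$ as the closed subring of $S$ generated by $R$ and $x^p$. Giving $x^p$ weight $\frac12$ instead produces a dense subring of it, which is then prime too.
\item We do not know whether the hypothesis on $\gr_wR$ can be removed from Theorem \ref{A}.
\end{enumerate}

\subsection*{Applications}

If $\gr R$ is Noetherian, then one-sided ideals of $R$ and $S$ are closed. So $S/PS\cong(R/P)^b[[x;\sigma,\delta]]$ for each invariant prime $P$, by \cite[Lemma 2.2]{JW1}, and Theorem \ref{A} gives the following.

\begin{cor*}
Let $R$ be a complete filtered ring with $\gr R$ Noetherian, let $(\sigma,\delta)$ be compatible, and let $P$ be a $(\sigma,\delta)$-invariant prime ideal. Then $PS$ is a semiprime ideal of $S$. It is prime if $P$ is completely prime, or if $\mathbb{Q}\subseteq F_0R$, or if $p\in F_1R$ and the Goldie rank of $R/P$ is prime to $p$.\qed
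\end{cor*}

This applies to the iterated local skew power series rings and the Iwasawa algebras of \cite[\S4.5]{JW1}, with any compatible skew derivation.

\subsection*{Structure of the paper}

We do not construct valuations on the quotient ring of $R$, as is done in \cite{JW1,JW3,JW4}. Our starting point is that left multiplication by $R$ commutes with right multiplication by $x$. Ideals of $S$ are therefore left ideals of an ordinary power series ring over $R$, and so have ranks between $0$ and $m$. This is set up in \S\ref{sec:prelim}. In \S\ref{sec:semiprime} we compare these ranks with ranks over $\gr S$ and prove Theorem \ref{A}(a). In \S\ref{sec:ranks} a tensor power argument shows that they are divisible by $m/m_p$, and completes the proof of Theorem \ref{A}. Theorem \ref{B} is proved in \S\ref{sec:commuting}, and Theorem \ref{C} in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

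Noetherian means left and right Noetherian. Modules are left modules unless we say otherwise, and unadorned tensor products are over $\Z$. Filtrations are descending and separated, with $w(1)=0$.

\subsection{Bounded skew power series rings}

Until the end of \S\ref{sec:commuting}, $R$ is a prime Noetherian ring of Goldie rank $m$, complete for $w$, and $(\sigma,\delta)$ is compatible with $w$. We write $Q=Q(R)$ for the Goldie quotient ring, and $G=\gr_wR$.

After doubling $w$, we may give $x$ weight $1$ and assume that $\delta$ raises $w$ by at least $2$. Slightly more generally, we fix an integer $\gamma\geq1$ such that $w(\delta(r))>w(r)+\gamma$ for all $r\neq0$, and put
\[
S=\Big\{\sum r_nx^n:w(r_n)+\gamma n\to\infty\Big\},\qquad f\Big(\sum r_nx^n\Big)=\min_n\,(w(r_n)+\gamma n).
\]
Since $f(xr-rx)>w(r)+\gamma$ for $r\neq 0$, the function $f$ is a ring filtration on $R[x;\sigma,\delta]$ with completion $S$, and
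\[
\gr S=G[X],
\]
where the symbol $X$ of $x$ is central; see \cite[Proposition 1.17]{JW1}. As $rx^n$ and $x^nr$ have the same symbol, every element of $S$ also has a unique expansion $\sum x^nr_n'$. The two expansions show that $x$ is regular in $S$, and that regular elements of $R$ remain regular in $S$. The word \emph{coefficient} refers to the first expansion.

Let $B\subseteq R[[T]]$ be the ring obtained in the same way from the skew derivation $(\id,0)$, with variable $T$. The formula
\[
\Big(\sum r_nT^n\Big)\cdot s=\sum r_nsx^n
\]
makes $S$ a $B$-module, and $b\mapsto b\cdot1$ is an isomorphism $B\to S$ of filtered $B$-modules. \emph{Every closed two-sided ideal of $S$ is a $B$-submodule.}

A complete filtered ring with Noetherian graded ring is Zariskian. In particular, the ring and its Rees ring are Noetherian, its one-sided ideals are closed, and a good filtration of a finitely generated module induces good filtrations on its submodules and quotients \cite[Chapter II, \S2]{LVO}. Hence $B$ is Noetherian if $G$ is. It is also Noetherian if $w$ is positive, since then $B=R[[T]]$.

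\subsection{Reduced rank}

Let $E$ be a Noetherian ring. Any $E$-module $M$ has a finite chain of submodules in which each factor $M_i$ is killed by a minimal prime $\mathfrak q_i$. Goldie's \emph{reduced rank} is
\[
\rho_E(M)=\sum_i\mathrm{length}\big(Q(E/\mathfrak q_i)\otimes_EM_i\big)\in\N\cup\{\infty\}.
\]
It is independent of the chain, additive on short exact sequences, and finite on finitely generated modules; see \cite[\S4.1]{MR}. We call $M$ \emph{null} if $\rho_E(M)=0$. When $E$ is prime, the null modules are the torsion modules, and $\rho_E(E)$ is the Goldie rank.

\begin{lem}\label{lem:additive}
Let $\varphi$ be an additive function from finitely generated $E$-modules to $\N$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\varphi$ vanishes on null modules. Consequently, an exact functor between the categories of finitely generated modules over two Noetherian rings preserves null modules.
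\item If $E$ is prime, then $\varphi(M)=\varphi(E)\rho_E(M)/\rho_E(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), using a chain as above, we may assume that $E$ is prime. If $c\in E$ is regular then $Ec\cong E$, so $\varphi(E/Ec)=0$. Every finitely generated torsion module is a quotient of a finite sum of such modules $E/Ec$. For (ii), the direct sum of $\rho_E(E)$ copies of $M$ contains a free module of rank $\rho_E(M)$ with torsion quotient.
\end{proof}

\begin{lem}\label{lem:poly}
Let $D=\Z[Y]$, or let $E$ be a $\mathbb{Q}$-algebra and $D$ the first Weyl algebra over $\mathbb{Q}$. Then $E\otimes D$ is Noetherian, and $\rho_{E\otimes D}(M\otimes D)=\rho_E(M)$ for each finitely generated $E$-module $M$.
\end{lem}

\begin{proof}
The ring $E\otimes D$ is an iterated Ore extension of $E$ of derivation type, so it is Noetherian. Let $\mathfrak q$ be a minimal prime of $E$, and write $Q(E/\mathfrak q)=M_d(\Delta)$ with $\Delta$ a division ring. Then $M_d(\Delta\otimes D)$ is a localisation of $(E/\mathfrak q)\otimes D$ at regular elements, and $\Delta\otimes D$ is a Noetherian domain. So $(E/\mathfrak q)\otimes D$ is prime of Goldie rank $d$, and the ideals $\mathfrak q\otimes D$ are the minimal primes of $E\otimes D$. Now apply Lemma \ref{lem:additive}(ii) to each $E/\mathfrak q$.
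\end{proof}

For $B=R[[T]]$, the equality of Goldie ranks in the next lemma is a case of a theorem of Letzter and Wang \cite{LW}.

\begin{lem}\label{lem:B}
Suppose that $B$ is Noetherian. Then $B$ is prime of Goldie rank $m$. For a left ideal $L$ of $B$, the rank $\rho_B(L)$ is the length of the left ideal $Q((T))L$ of $Q((T))$.
\end{lem}

\begin{proof}
The ring $\Omega=Q((T))$ is simple artinian of length $m$. Since $R$ is prime, comparing lowest coefficients shows that $aRb\neq0$ for all non-zero $a,b\in\Omega$. In particular $B$ is prime.

The torsion submodule of $\Omega$ as a right $B$-module is a left ideal of $\Omega$, say $\Omega\varepsilon$. Choose a regular $c\in B$ with $\varepsilon c=0$. Then $\varepsilon Rc\subseteq\Omega\varepsilon c=0$, so $\varepsilon=0$. Hence regular elements of $B$ are units of $\Omega$, and $Q\subseteq Q(B)\subseteq\Omega$. Counting orthogonal idempotents shows that $Q(B)$ has length $m$. Also $\Omega$ is flat over $B$, so the last claim follows from Lemma \ref{lem:additive}(ii).
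\end{proof}

\subsection{Good filtrations}

We recall the standard argument by which multiplicities are defined for filtered modules.

\begin{lem}\label{lem:gr}
Let $E$ be a complete filtered ring with $\gr E$ Noetherian. Let $\varphi$ be an additive function from finitely generated (ungraded) $\gr E$-modules to $\N\cup\{\infty\}$. For a finitely generated $E$-module $M$, the value $\varphi(\gr M)$ is the same for all good filtrations, and it is additive in $M$.
\end{lem}

\begin{proof}
Let $F$ and $F'$ be good filtrations of $M$, and put $F^{(j)}_n=F_n+F'_{n+j}$. The good filtration $F^{(j)}$ equals $F$ for $j\gg0$, and is a shift of $F'$ for $j\ll0$. We have $F^{(j)}_{n+1}\subseteq F^{(j+1)}_n\subseteq F^{(j)}_n$. So the graded modules of $F^{(j)}$ and $F^{(j+1)}$ are extensions of the same two modules, in opposite orders, and $\varphi$ agrees on them. Additivity follows by giving a submodule and its quotient the induced filtrations.
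\end{proof}

\section{Semiprimeness}\label{sec:semiprime}

In this section and the next, $G$ is Noetherian. Put $\ell=\rho_G(G)$, a positive integer.

\subsection{Two rank functions}

By Lemmas \ref{lem:additive}--\ref{lem:gr}, for finitely generated modules $V$ over $R$ and $M$ over $B$ we have
\begin{equation}\label{eq:proportional}
\rho_G(\gr V)=\frac{\ell}{m}\,\rho_R(V),\qquad \rho_{G[T]}(\gr M)=\frac{\ell}{m}\,\rho_B(M).
\end{equation}
For a finitely generated $S$-module $M$, define
\[
\lambda(M)=\rho_{G[X]}(\gr M)\in\N,\qquad \mu(M)=\rho_G(\gr M)\in\N\cup\{\infty\}.
\]
Both functions are additive by Lemma \ref{lem:gr}. We have $\lambda(S)=\ell$, and $\lambda(S/Sh)=0$ for every regular $h\in S$. Each ideal $J$ of $S$ is closed, so we may also define
\[
r(J)=\rho_B(S/J)\in\{0,1,\dots,m\}.
\]

\begin{lem}\label{lem:ranks}
$ $
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\lambda(S/J)=\ell\, r(J)/m$ for every ideal $J$ of $S$.
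\item $\lambda$ is positive on every non-zero submodule of a free module $S^k$.
\item $\mu(S/Sc)=0$ for every regular $c\in R$.
\item $\mu$ is positive on every non-zero submodule of $S/Sx$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The quotient filtration on $S/J$ is good over both $S$ and $B$. The variables $X$ and $T$ act identically on $\gr(S/J)$, because $X$ is central. Apply \eqref{eq:proportional}.

(ii) We may take $k=1$. The largest left ideal $J$ with $\lambda(J)=0$ is two-sided, since $Js$ is a quotient of $J$ for each $s\in S$. By (i), $\rho_B(J)=0$. As $S\cong B$ is torsion-free over $B$, we get $J=0$.

(iii) The left ideal $\gr(Sc)$ contains $\gr(Rc)[X]$. So $\gr(S/Sc)$ is a quotient of a direct sum of copies of the $G$-module $\gr(R/Rc)$, which is null by \eqref{eq:proportional}.

(iv) Taking constant terms identifies $S/Sx$ with $R$ as a filtered $R$-module. A non-zero submodule becomes a non-zero left ideal of $R$, and \eqref{eq:proportional} applies.
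\end{proof}

\subsection{Minimal primes}

\begin{propn}\label{propn:semiprime}
$S$ is semiprime.
\end{propn}

\begin{proof}
Suppose that $\mathfrak n$ is a non-zero ideal with $\mathfrak n^2=0$. Let $I$ be its left annihilator, and let $J$ be the right annihilator of $I$. Then $IJ=0$ and $\mathfrak n\subseteq I\cap J$.

\textbf{Step 1.} Since $\mathfrak n$ is finitely generated as a right ideal, $S/I$ embeds in some $S^k$. Let $h\in S$ satisfy $\lambda(S/Sh)=0$. Right multiplication by $h$ is an endomorphism of $S/I$. The function $\lambda$ vanishes on its cokernel, and hence on its kernel. By Lemma \ref{lem:ranks}(ii) it is injective. Thus
\begin{equation}\label{eq:saturated}
\lambda(S/Sh)=0\ \text{ and }\ sh\in I\quad\Longrightarrow\quad s\in I.
\end{equation}
In particular $sx\in I$ implies $s\in I$. Also $sx\in J$ implies $s\in J$, because $x$ is regular. Dividing a non-zero element of $I\cap J$ on the right by a power of $x$, we find $a\in I\cap J$ with constant term $a_0\neq0$.

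\textbf{Step 2.} Let $L$ be the left ideal of $R$ consisting of the constant terms of elements of $J$. We claim that there are $h\in L+Rx$ and a regular $c\in R$ such that $ca_0$ and $cx$ lie in $Sh$.

If $b\in J$ has constant term $b_0$, then $xb$ has constant term $\delta(b_0)$. So $\delta(L)\subseteq L$. Extend $(\sigma,\delta)$ to $Q$ by \cite[Lemma 1.3]{Goo}, and put $A=Q[x;\sigma,\delta]$. Then $QL$ is $\delta$-stable, and $QL=Q\varepsilon$ for an idempotent $\varepsilon$. The idempotents $\varepsilon$ and $\sigma(\varepsilon)$ have the same rank, so $u\sigma(\varepsilon)=\varepsilon u$ for some $u\in Q^\times$. Choose a regular $c_0\in R$ with $c_0\varepsilon\in L$ and $c_0(1-\varepsilon)u\in R$, and put
\[
h=c_0\big(\varepsilon+(1-\varepsilon)ux\big)\in L+Rx.
\]
The left ideal $Ah$ contains $\varepsilon c_0^{-1}h=\varepsilon$. It therefore contains $(1-\varepsilon)ux=u\sigma(1-\varepsilon)x$, and also $\sigma(\varepsilon)x=x\varepsilon-\delta(\varepsilon)$. So $Ah$ contains $L$ and $x$. Clearing denominators on the left proves the claim.

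\textbf{Step 3.} As $cx$ is regular, $\lambda(S/Sh)=0$, and \eqref{eq:saturated} gives $I\cap Sh=Ih$. Since $h\in J+Sx$ and $IJ=0$, we have $Ih\subseteq Sx$. Hence $Sa\cap Sh\subseteq Sx$. It follows that the non-zero submodule $W=(Sa+Sx)/Sx$ of $S/Sx$ is a quotient of $(Sa+Sh)/Sh$.

The latter module lies in the submodule of $S/Sh$ generated by $a_0$ and $x$, which is a quotient of $(S/Sc)^2$ by Step 2. So $\mu(W)=0$ by Lemma \ref{lem:ranks}(iii). This contradicts Lemma \ref{lem:ranks}(iv).
\end{proof}

\begin{propn}\label{propn:sum}
If $P_1,\dots,P_n$ are the minimal primes of $S$, then every $r(P_i)$ is positive, and
\[
r(P_1)+\dots+r(P_n)=m.
\]
\end{propn}

\begin{proof}
The ring $S$ is semiprime Noetherian. So $I_i=\bigcap_{j\neq i}P_j$ is a non-zero finitely generated $S/P_i$-module. Since $\lambda(I_i)>0$, we have $\lambda(S/P_i)>0$. The map $S\to\bigoplus S/P_i$ is injective, and its cokernel is killed by the essential ideal $\sum I_i$, which contains a regular element. Hence $\sum\lambda(S/P_i)=\lambda(S)=\ell$. Now use Lemma \ref{lem:ranks}(i).
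\end{proof}

Propositions \ref{propn:semiprime} and \ref{propn:sum} prove Theorem \ref{A}(a).

\section{The ranks of ideals}\label{sec:ranks}

The rest of Theorem \ref{A} follows from a divisibility statement.

\begin{thm}\label{thm:divisible}
Let $J$ be an ideal of $S$. If $w(p)>0$, then $m/m_p$ divides $r(J)$. If $\mathbb{Q}\subseteq F_0R$, then $m$ divides $r(J)$.
\end{thm}

The idea is that a $k$-fold tensor power of $S/J$ over $R$ should have relative rank $(r(J)/m)^k$. On the graded side, such ranks have denominator at worst $\ell$ times a power of $p$, whatever the value of $k$. We make this precise using truncated Rees rings. There a large $p$-power of $x$ becomes central, which extends the device of raising to $p$-th powers in \cite{JW1} to non-commuting $\sigma$ and $\delta$.

\subsection{Comparing modules up to bounded error}

Let $E$ be a Noetherian ring with a distinguished central nilpotent element $t$. For finitely generated modules $M,M'$ and $C\in\N$, write $M\sim_CM'$ if there are homomorphisms $M\to M'$ and $M'\to M$ such that $t^CZ$ is null for each of the two cokernels $Z$. Put
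\[
g_j(M)=\rho_E(t^jM/t^{j+1}M).
\]

\begin{lem}\label{lem:sim}
$ $
\begin{enumerate}[label=(\roman*),noitemsep]
\item The relation $\sim_C$ is preserved by finite direct sums. If $M\sim_CM'\sim_{C'}M''$, then $M\sim_{C+C'}M''$.
\item The relation $\sim_C$ is preserved by any right exact functor $\Phi$ between two such categories of modules which commutes with multiplication by $t$ and preserves null modules.
\item If $M\sim_CM'$, then $g_{j+C}(M')\leq g_j(M)$ for all $j\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim is clear. The cokernel $Z$ of a composite has a submodule $Z_1$ such that $t^{C}Z_1$ and $t^{C'}(Z/Z_1)$ are null, possibly with $C$ and $C'$ exchanged. Then $t^C(t^{C'}Z\cap Z_1)$ is a null submodule of $t^{C+C'}Z$ with null quotient.

(ii) The functor preserves cokernels, and $t^C\Phi(Z)$ is a quotient of $\Phi(t^CZ)$.

(iii) The function $g_j$ does not increase on passing to a quotient. By additivity, $g_j(M)$ is also the rank of the kernel of $t$ on $t^jM$, so it does not increase on passing to a submodule. It is unchanged on passing to a submodule with null quotient. Let $M_1$ be the image of $M\to M'$. Then $t^CM'/(t^CM'\cap M_1)$ is null, so
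\[
g_{j+C}(M')=g_j(t^CM')=g_j(t^CM'\cap M_1)\leq g_j(M_1)\leq g_j(M).\qedhere
\]
\end{proof}

\subsection{Truncated Rees rings}

For a filtered ring or module $M$, let $\widetilde M=\bigoplus_n(F_nM)t^{-n}$ be its Rees ring or module. Multiplication by $t$ is injective on $\widetilde M$, with cokernel $\gr M$. For $K\geq1$ put $M_K=\widetilde M/t^K\widetilde M$.

Let $\widetilde x=xt^{-\gamma}$ and $\widetilde T=Tt^{-\gamma}$. The ring $R_K$ is Noetherian, and $B_K$ is the polynomial ring $R_K[\widetilde T]$. The ring $S_K$ is a free $B_K$-module of rank one, on which $\widetilde T$ acts as right multiplication by $\widetilde x$. Since $X$ is central in $\gr S$,
\begin{equation}\label{eq:ad}
(\ad\widetilde x)(S_K)\subseteq tS_K,\qquad\text{and so}\qquad(\ad\widetilde x)^K=0\ \text{ on }S_K.
\end{equation}

Fix an ideal $J$ of $S$. Put $H=S/J$, with the quotient filtration, and $r=r(J)$. Then $H_K$ is both a quotient ring of $S_K$ and a $B_K$-module.

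\begin{lem}\label{lem:uniform}
There is a constant $C$, independent of $K$, such that $H_K^m\sim_CB_K^r$ as $B_K$-modules for all $K$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:B}, $Q(B)\otimes_BH^m\cong Q(B)^r$. Clearing denominators on the left gives a $B$-linear map $B^r\to H^m$ with torsion cokernel. Clearing denominators on the right gives such a map $H^m\to B^r$.

Let $\psi$ be either map. The filtrations are good, so after multiplication by a power of $t$ it induces a map of Rees modules. The cokernel $Z$ of this map is a Noetherian $\widetilde B$-module, so its $t$-torsion submodule $Z_0$ is killed by some $t^C$. Then $t^CZ\cong Z/Z_0$, and this is the Rees module of $\operatorname{coker}\psi$ with its quotient filtration. Hence
\[
t^jZ/t^{j+1}Z\cong\gr(\operatorname{coker}\psi)\qquad\text{for all }j\geq C.
\]
This module is null by \eqref{eq:proportional}. So $t^C(Z/t^KZ)$ is a null $B_K$-module for every $K$. Take the larger of the two constants $C$.
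\end{proof}

The action of $\widetilde T$ on $H_K$ does not commute with right multiplication by $R_K$. We must correct this before taking tensor powers. Put
\[
D=\Z[Y]\ \text{ if }w(p)>0,\qquad D=\mathbb{Q}\langle\xi,Y\rangle/(Y\xi-\xi Y-1)\ \text{ if }\mathbb{Q}\subseteq F_0R.
\]

\begin{lem}\label{lem:bimodule}
For each $K$ there are an integer $q$ and a surjection $\Sigma\to\Gamma$ of $(R_K\otimes D,\,R_K)$-bimodules, finitely generated on the left and with $t$ acting in the same way on both sides, such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $q$ is a power of $p$ if $w(p)>0$, and $q=1$ if $\mathbb{Q}\subseteq F_0R$;
\item $\Sigma/t\Sigma\cong(G\otimes D)^q$ as bimodules;
\item $\Gamma^m\sim_C(R_K\otimes D)^{rq}$ as left modules, with $C$ as in Lemma \ref{lem:uniform}.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $w(p)>0$. Then $p\in tR_K$, so $p^K=0$ in $S_K$. Choose a power $q$ of $p$ such that $p^K$ divides $\binom qi$ for $0<i<K$. By \eqref{eq:ad}, for $a\in S_K$ we have
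\[
\widetilde x^{\,q}a-a\widetilde x^{\,q}=\sum_{i=1}^q\binom qi(\ad\widetilde x)^i(a)\,\widetilde x^{\,q-i}=0.
\]
Take $\Sigma=S_K$ and $\Gamma=H_K$, with $Y$ acting as the central element $\widetilde x^{\,q}$. Then (ii) holds because $G[X]$ is free over $G[X^q]$ on $1,X,\dots,X^{q-1}$. For (iii), restrict Lemma \ref{lem:uniform} from $B_K$ to $R_K[\widetilde T^q]$. Restriction is exact, so it preserves $\sim_C$ by Lemmas \ref{lem:additive}(i) and \ref{lem:sim}(ii).

Now suppose that $\mathbb{Q}\subseteq F_0R$. Take the polynomial rings $\Sigma=S_K[\xi]$ and $\Gamma=H_K[\xi]$. By \eqref{eq:ad}, $\beta=\exp(\xi\ad\widetilde x)$ is a ring automorphism of $\Sigma$ which fixes $t$ and is the identity modulo $t$. Let $R_K$ and $\xi$ act on the left of $\Sigma$ and $\Gamma$ by multiplication. Define the left action of $Y$, and the right action of $a\in R_K$, by
\[
Yh=h\widetilde x+\frac{\partial h}{\partial\xi},\qquad h*a=h\beta(a).
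\]
The left actions define an $R_K\otimes D$-module structure. Since $\partial\beta(a)/\partial\xi=\widetilde x\beta(a)-\beta(a)\widetilde x$, we have
\[
Y(h*a)=h\beta(a)\widetilde x+\frac{\partial h}{\partial\xi}\beta(a)+h\big(\widetilde x\beta(a)-\beta(a)\widetilde x\big)=(Yh)*a.
\]
So $\Sigma$ and $\Gamma$ are bimodules.

Embed $B_K$ in $R_K\otimes D$ by $\widetilde T\mapsto Y$. Then $R_K\otimes D$ is a free right $B_K$-module on the powers of $\xi$. The map $\xi^i\otimes h\mapsto h\xi^i$ identifies the left modules $\Sigma$ and $\Gamma$ with those induced from $S_K$ and $H_K$. Thus $\Sigma$ is free of rank one, and (ii) follows because $\beta$ is trivial modulo $t$. Induction is exact, so (iii) follows from Lemma \ref{lem:uniform} as before.
\end{proof}

\subsection{Tensor powers}

\textit{Proof of Theorem \ref{thm:divisible}.} Fix $k\geq1$, take $K=2kC+1$, and choose $q$, $\Sigma$ and $\Gamma$ as in Lemma \ref{lem:bimodule}. Put $E_i=R_K\otimes D^{\otimes i}$. By Lemma \ref{lem:poly}, each $E_i$ is Noetherian, and
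\begin{equation}\label{eq:free}
g_j(E_i)=\rho_G(G)=\ell\qquad\text{for }0\leq j<K.
\end{equation}

For a finitely generated $E_i$-module $M$, let $\Phi(M)=\Gamma\otimes_{R_K}M$. This is a finitely generated $E_{i+1}$-module, with $R_K\otimes D$ acting on $\Gamma$ and $D^{\otimes i}$ acting on $M$. The functor $\Phi$ is right exact and commutes with $t$.

It also preserves null modules. By right exactness it is enough to check this for a null module $Z$ with $tZ=0$. In that case $\Phi(Z)$ is a quotient of $\Sigma\otimes_{R_K}Z\cong(D\otimes Z)^q$, which is null by Lemma \ref{lem:poly}. So Lemma \ref{lem:sim}(ii) applies to $\Phi$.

Applying the exact functor $-\otimes D^{\otimes i}$ to Lemma \ref{lem:bimodule}(iii) gives $\Phi(E_i)^m\sim_CE_{i+1}^{rq}$. Define $M_0=R_K$ and $M_{i+1}=\Phi(M_i)$. We claim that
\[
M_i^{\,m^i}\sim_{iC}E_i^{(rq)^i}.
\]
This is trivial for $i=0$. If it holds for $i$, then
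\[
M_{i+1}^{\,m^{i+1}}\sim_{iC}\Phi(E_i)^{m(rq)^i}\sim_CE_{i+1}^{(rq)^{i+1}},
\]
so it holds for $i+1$ by Lemma \ref{lem:sim}(i).

Now take $i=k$ and use Lemma \ref{lem:sim}(iii) in both directions:
\[
(rq)^k\,g_{2kC}(E_k)\ \leq\ m^k\,g_{kC}(M_k)\ \leq\ (rq)^k\,g_0(E_k).
\]
By \eqref{eq:free}, both ends equal $(rq)^k\ell$. So $m^k$ divides $(rq)^k\ell$.

Let $m'=m/m_p$ if $w(p)>0$, and $m'=m$ if $\mathbb{Q}\subseteq F_0R$. The integer $q$ depends on $k$, but it is always coprime to $m'$. Hence $(m')^k$ divides $r^k\ell$ for every $k$. As $\ell$ is a fixed positive integer, $m'$ divides $r$.\qed

\textit{Proof of Theorem \ref{A}.} Part (a) was proved in \S\ref{sec:semiprime}. If $S$ has $n$ minimal primes, then Proposition \ref{propn:sum} and Theorem \ref{thm:divisible} express $m$ as a sum of $n$ positive multiples of $m'$. So $n\leq m/m'$, which gives (b) and (c).\qed

\section{Commuting skew derivations}\label{sec:commuting}

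In this section $\sigma\delta=\delta\sigma$, and either $w$ is positive or $G$ is Noetherian. So $B$ is Noetherian, and $S$ has the ascending chain condition on closed ideals. Let $\sigma$ and $\delta$ act on $S$ through the coefficients. Then $\sigma$ is a ring automorphism preserving $f$, and $xs=\sigma(s)x+\delta(s)$ for all $s\in S$.

\subsection{Hasse derivatives}

We use a twisted form of Seidenberg's principle that higher derivations preserve minimal primes \cite{Sei}. The calculation with nilpotent ideals below is modelled on \cite[Lemma 4]{BG} and \cite[\S3.1]{JW1}.

Define continuous maps $\partial_k:S\to S$ by $\partial_k(\sum r_nx^n)=\sum\binom nkr_nx^{n-k}$. They commute with $\sigma$. There is a ring homomorphism $R[x;\sigma,\delta]\to R[x;\sigma,\delta][\theta;\sigma]$ which fixes $R$ and sends $x$ to $x+\theta$. It sends $a$ to $\sum\partial_k(a)\theta^k$. By continuity, for all $a,b\in S$,
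\begin{equation}\label{eq:leibniz}
\partial_k(ab)=\sum_{i+j=k}\partial_i(a)\,\sigma^i(\partial_jb).
\end{equation}
By the binomial theorem, the coefficients of $s=\sum r_nx^n$ are given by the convergent series
\begin{equation}\label{eq:coefficients}
r_n=\sum_{k\geq0}\partial_k(\partial_ns)\,(-x)^k.
\end{equation}

\begin{lem}\label{lem:stable}
A non-zero closed ideal of $S$ which is stable under every $\partial_k$ contains a regular element.
\end{lem}

\begin{proof}
By \eqref{eq:coefficients} it meets $R$ in a non-zero ideal. This contains a regular element of $R$, which is regular in $S$.
\end{proof}

\begin{propn}\label{propn:transitive}
$S$ is semiprime. It has finitely many minimal primes, they are closed, and $\sigma$ permutes them transitively.
\end{propn}

\begin{proof}
The closure of a nilpotent ideal is nilpotent. By the chain condition, $S$ therefore has a largest nilpotent ideal $N$, and $N$ is closed. We have $\sigma(N)=N$, and $N^d=0$ for some $d$.

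Let $k\geq1$, and suppose that $\partial_i(N)\subseteq N$ for all $i<k$. By \eqref{eq:leibniz}, $N+\partial_k(N)$ is an ideal, and for $b_1,\dots,b_d\in N$ we have
\[
0=\partial_{dk}(b_1\cdots b_d)\equiv\partial_k(b_1)\,\partial_k(\sigma^kb_2)\cdots\partial_k(\sigma^{(d-1)k}b_d)\pmod N.
\]
So $N+\partial_k(N)$ is nilpotent, and $\partial_k(N)\subseteq N$. By induction and Lemma \ref{lem:stable}, $N=0$.

Annihilator ideals are closed, so they satisfy the ascending chain condition. A semiprime ring with this property has finitely many minimal primes \cite[2.2.15]{MR}. Each is the annihilator of the intersection of the others, so it is closed.

Suppose that they form more than one $\sigma$-orbit. Let $I$ be the intersection of one orbit, and $J$ its annihilator. Both are non-zero and $\sigma$-stable, and $I\cap J=0$. Suppose that $\partial_j(J)\subseteq J$ for all $j<k$. For $a\in I$ and $b\in J$, equation \eqref{eq:leibniz} applied to $ab=0$ gives $a\,\partial_k(b)\in I\cap J=0$. So $\partial_k(J)\subseteq J$. By induction and Lemma \ref{lem:stable}, $J$ contains a regular element. This contradicts $IJ=0$.
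\end{proof}

\begin{propn}\label{propn:divides}
The number of minimal primes of $S$ divides $m$.
\end{propn}

\begin{proof}
Identify $S$ with $B\subseteq\Omega=Q((T))$ as a $B$-module. The maps $\partial_k$ become the usual Hasse derivatives, which are defined on all of $\Omega$. We first show that $\Omega I=\Omega$ for every non-zero ideal $I$ of $S$ with $\sigma(I)=I$.

The powers of $I$ in $S$ are non-zero, and $\Omega$ is artinian. Replacing $I$ by a power, we may assume that $\Omega I^k=\Omega I$ for all $k\geq1$. By \eqref{eq:leibniz}, $\partial_j(I^{k+1})\subseteq I$ for $j\leq k$. The ordinary Leibniz rule in $\Omega$ then gives $\partial_k(\Omega I)=\partial_k(\Omega I^{k+1})\subseteq\Omega I$. The left ideal $\Omega I$ is generated by an idempotent, so it is $T$-adically closed. Since \eqref{eq:coefficients} also converges $T$-adically, $\Omega I\cap Q$ contains every coefficient of every element of $I$.

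Suppose that $\Omega I\neq\Omega$. Then $\Omega I\cap Q$ is a proper left ideal of $Q$, so some non-zero $c\in R$ kills all these coefficients on the right. If $s=\sum r_nx^n\in I$, then
\[
s=\sum_ix^ir_i',\qquad\text{where}\quad r_i'=\sum_{n\geq i}\binom ni\sigma^{-n}(-\delta)^{n-i}(r_n).
\]
The ideal $I$ is stable under $\sigma^{-1}$, and under $\delta$ because $\delta(s)=xs-\sigma(s)x$. So each term of $r_i'$ is a coefficient of an element of $I$, and $r_i'c=0$. Thus $Ic=0$ in $S$, and so $I\cdot RcR=0$. This is impossible, as $RcR$ contains a regular element.

Let $P_1,\dots,P_n$ be the minimal primes, and put $I_i=\bigcap_{j\neq i}P_j$. These closed ideals are left ideals of $B$, and their sum is direct and $\sigma$-stable. By the above and Lemma \ref{lem:B}, $\sum\rho_B(I_i)=m$. The map $\sigma$ is also a ring automorphism of $B$, and it permutes the $I_i$ transitively. So the $n$ summands are equal.
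\end{proof}

\subsection{Proof of Theorem \ref{B}}

Since $w(p)>0$, expanding $(\id+(\sigma-\id))^{p^k}$ shows that $\sigma^{p^k}(s)\to s$ for each $s\in S$, as in \cite[Lemma 1.9]{JW1}. Let $P$ be a minimal prime of $S$. Some minimal prime $P'$ equals $\sigma^{p^k}(P)$ for infinitely many $k$. As $P'$ is closed, $P\subseteq P'$, and so $P=P'$. Hence the $\sigma$-orbit of $P$ has $p$-power length. With Propositions \ref{propn:transitive} and \ref{propn:divides}, this proves the first assertion.

(a) In characteristic $p$ we have $x^pr=\sigma^p(r)x^p+\delta^p(r)$. So $S_1=R^b[[x^p;\sigma^p,\delta^p]]$ is a ring of the kind considered in this section, with weight $p\gamma$. By Proposition \ref{propn:transitive}, $S_1$ is semiprime and $\sigma^p$ permutes its minimal primes transitively.

But $\sigma$ itself is an automorphism of $S_1$. It is transitive on the minimal primes of $S_1$, so by the argument above it permutes them as a single cycle of $p$-power length. The $p$-th power of such a cycle is transitive only if the length is $1$. Hence $S_1$ is prime.

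The subgroups $\bigoplus_{i\leq j}S_1x^i$, for $0\leq j<p$, form a chain of $S_1$-subbimodules ending in $S$. Each factor is $S_1$ with its right action twisted by a power of $\sigma$. Such a bimodule is uniform, because $S_1$ is prime. So $S$ has uniform dimension at most $p$ as an $S_1$-bimodule. The non-zero ideals $I_1,\dots,I_n$ are independent, so $n\leq p$. As $n$ is a power of $p$, it is $1$ or $p$.

(b) If $\delta=\sigma-\id$, then $\sigma$ is conjugation by the unit $1+x$ of $S$. It fixes every ideal, so $S$ is prime by Proposition \ref{propn:transitive}.\qed

\section{Constructing examples}\label{sec:examples}

\subsection{Matrices over a finite field}

Let $k$ be a finite field of characteristic $p$, and let $q$ be a power of $p$ dividing $m$. Index the matrix units $e_{ij}$ of $M_q(k)$ by $\Z/q\Z$. Choose $s_0,\dots,s_{q-1}\in k$ taking exactly $n$ distinct values. In $M_m(k)=M_q(k)\otimes_kM_{m/q}(k)$, put
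\[
u_0=\sum_ie_{i+1,i}\otimes1,\qquad d_0=\sum_is_ie_{ii}\otimes1,
\]
and define a skew derivation by
\begin{equation}\label{eq:example}
\sigma_0(a)=u_0au_0^{-1},\qquad\delta_0(a)=u_0(d_0a-ad_0).
\end{equation}

\begin{lem}\label{lem:nu}
There is a filtration $\nu$ of the $k$-algebra $M_m(k)$, compatible with $(\sigma_0,\delta_0)$, such that $\gr_\nu M_m(k)$ is commutative, $F_0M_m(k)=k$ and $F_1M_m(k)=0$.
\end{lem}

\begin{proof}
On $M_{m/q}(k)$, give the non-zero scalars value $0$ and all non-scalars value $-1$. The graded ring is $k\oplus V$ with $V^2=0$, which is commutative. Taking the tensor product filtration, we reduce to the case $m=q$.

We have $(\sigma_0-\id)^q=0$. For a diagonal matrix $b\neq0$, let $|b|\in\{0,\dots,q-1\}$ be the least $i$ with $(\sigma_0-\id)^{i+1}(b)=0$, and put $|0|=-\infty$. The Leibniz rule for $\sigma_0-\id$ gives $|bb'|\leq|b|+|b'|$. Also $|\sigma_0^j(b)-b|<|b|$ for $b\neq0$ and $j\in\Z$. Every matrix is uniquely of the form $\sum_{j=0}^{q-1}b_ju_0^{-j}$ with the $b_j$ diagonal. Define
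\[
\nu\Big(\sum_{j=0}^{q-1}b_ju_0^{-j}\Big)=-\max_j\,(|b_j|+qj).
\]
We have $(bu_0^{-j})(b'u_0^{-j'})=b\,\sigma_0^{-j}(b')\,u_0^{-j-j'}$, and reducing $j+j'$ modulo $q$ only increases $\nu$. So $\nu$ is a ring filtration. Replacing $\sigma_0^{-j}(b')$ by $b'$ changes this product by a term of value greater than $\nu(bu_0^{-j})+\nu(b'u_0^{-j'})$, so the graded ring is commutative. The matrices with $\nu\geq0$ are the $\sigma_0$-invariant diagonal ones, that is, the scalars.

Clearly $\sigma_0-\id$ raises $\nu$. The map $\delta_0$ kills diagonal matrices. For $1\leq j<q$, it sends $bu_0^{-j}$ to a diagonal multiple of $u_0^{-(j-1)}$. This has value at least $-(q-1)-q(j-1)=1-qj$, whereas $\nu(bu_0^{-j})\leq-qj$ for $b\neq0$. So $\delta_0$ raises $\nu$ as well.
\end{proof}

\begin{lem}\label{lem:split}
$M_m(k)[[x;\sigma_0,\delta_0]]$ is a direct product of $n$ copies of $M_m(k[[T]])$.
\end{lem}

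\begin{proof}
By \eqref{eq:example}, the element $y=u_0^{-1}x-d_0$ commutes with $M_m(k)$. So $M_m(k)[x;\sigma_0,\delta_0]=M_m(k[y])$. Since $x=u_0(y+d_0)$ and $u_0^q=1$,
\[
x^q=\prod_{j=1}^q\big(y+\sigma_0^j(d_0)\big)=\prod_{i=0}^{q-1}(y+s_i).
\]
The skew power series ring is the completion of $M_m(k[y])$ at this central element. By the Chinese remainder theorem it is the product of the rings $M_m(k[[y+s]])$, as $s$ runs over the $n$ distinct values of the $s_i$.
\end{proof}

\subsection{Passing to a positive filtration}

Let $\cO$ be a ring with a complete positive filtration $v$ such that $\gr_v\cO$ is a commutative polynomial ring over $k$ in finitely many variables of positive degree. Then $\cO$ is a local Noetherian domain with maximal ideal $\mathfrak m=F_1\cO$. Suppose that $\mathfrak m$ contains a non-zero central element $\pi$.

Put $\Lambda=M_m(\cO)$, and extend $v$ to $\Lambda$ by taking the minimum over the entries. Choose any lifts $u,d\in\Lambda$ of $u_0,d_0$, and define
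\[
\sigma(a)=uau^{-1},\qquad\delta(a)=u(da-ad),\qquad R=\cO\cdot1+M_m(\mathfrak m).
\]

\begin{propn}\label{propn:lift}
$R$ is a prime Noetherian local ring of Goldie rank $m$. It has a complete positive filtration $w$ satisfying \eqref{JWhyp}, and $(\sigma,\delta)$ restricts to a compatible skew derivation of $R$. The ring $R[[x;\sigma,\delta]]$ has exactly $n$ minimal primes.
\end{propn}

\begin{proof}
We have $\gr_v\Lambda=\gr_v\cO\otimes_kM_m(k)$. On this ring $\sigma$ and $\delta$ induce $\id\otimes\sigma_0$ and $\id\otimes\delta_0$. Extend $\nu$ to $\gr_v\Lambda$ by tensoring its level sets with $\gr_v\cO$. Choose an integer $h$ with $-h<\nu(a)\leq0$ for all non-zero $a\in M_m(k)$. For $0\neq a\in\Lambda$, put
\[
w(a)=h\,v(a)+\nu(\gr_va).
\]
The level sets of $w$ refine those of $v$. Elements with $v=j$ have $w\leq hj$, while elements with $v>j$ have $w>hj$. So terms of higher $v$-value can be ignored when we estimate $w$ on products, or on images under $\sigma-\id$ and $\delta$. It follows from Lemma \ref{lem:nu} that $w$ is a complete ring filtration on $\Lambda$, that $(\sigma,\delta)$ is compatible with it, and that
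\[
\gr_w\Lambda\cong\gr_v\cO\otimes_k\gr_\nu M_m(k).
\]

The set where $w\geq0$ is exactly $R$. So $R$ is stable under $(\sigma,\delta)$, positively filtered and complete, and it is local since $R/F_1R=k$. Its graded ring lies between $\gr_v\cO$ and $\gr_w\Lambda$. Hence it is commutative and finite over $\gr_v\cO$, and so Noetherian. On scalars $w=hv$ is a valuation, which gives the remaining conditions in \eqref{JWhyp}. Since $R[\pi^{-1}]=M_m(\cO[\pi^{-1}])$, the ring $R$ is prime of Goldie rank $m$.

As $w$ is bounded below on $\Lambda$, the ring $U=\Lambda^b[[x;\sigma,\delta]]$ contains all power series over $\Lambda$. Filter $U$ by the minimum of $v$ on the coefficients. This is a complete ring filtration, and by Lemma \ref{lem:split} its graded ring is
\[
\gr_v\cO\otimes_kM_m(k)[[x;\sigma_0,\delta_0]]\cong\prod_{i=1}^nM_m\big(\gr_v\cO\otimes_kk[[T]]\big),
\]
a product of $n$ prime rings. Lift the $n$ central idempotents to orthogonal idempotents $\varepsilon_1,\dots,\varepsilon_n$ of $U$ with sum $1$. For $i\neq j$ the symbol of any element of $\varepsilon_iU\varepsilon_j$ is zero, so $\varepsilon_iU\varepsilon_j=0$. Thus $U=\prod\varepsilon_iU$. Each factor has a prime graded ring, and so is prime.

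Finally, $\pi$ is central and regular in $U$, and $\pi U\subseteq R[[x;\sigma,\delta]]$. So the two rings agree after inverting $\pi$, and they have the same number of minimal primes.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Take $q=m_p$, and a finite field $k$ with at least $n$ elements. Apply Proposition \ref{propn:lift} with $\cO=k[[z]]$ in characteristic $p$, and with $\cO$ the ring of Witt vectors of $k$ in characteristic $0$. This proves the first assertion.

Now let $n=p$, so that $p$ divides $m$. Take $q=p$, $k=\F_p$ and $s_i=i$. We have
\[
\sigma\delta\sigma^{-1}(a)=u\big(\sigma(d)a-a\sigma(d)\big).
\]
So $\sigma\delta=\delta\sigma$ as soon as the lifts satisfy $udu^{-1}=d-1$. In characteristic $p$ this holds for $\cO=\F_p[[z]]$, $u=u_0$ and $d=d_0$. The case $m=p=2$ is the example in the Introduction.

In characteristic $0$, filter $\Z_p[[c]]$ by giving $c$ value $1$ and $p$ value $3$. Let $\alpha$ be the continuous automorphism with $\alpha(c)=c-p$. Then $\alpha-\id$ raises values by at least $2$. So we may form
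\[
\cO=\Z_p[[c]][[z;\alpha,\alpha-\id]],
\]
with $z$ of weight $1$. Its graded ring is a commutative polynomial ring in three variables over $\F_p$, and we take $\pi=p$. The unit $\tau=1+z$ satisfies $\tau c\tau^{-1}=c-p$. Put
\[
u=\Big(\tau e_{0,p-1}+\sum_{i=0}^{p-2}e_{i+1,i}\Big)\otimes1,\qquad d=\diag(c,c+1,\dots,c+p-1)\otimes1.
\]
These lift $u_0$ and $d_0$. Since $\tau(c+p-1)\tau^{-1}=c-1$, we have $udu^{-1}=d-1$, as required.\qed

\end{document}
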